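\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Hardy inequalities and non-explosion]{A short proof of Hardy inequalities and non-explosion for semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the non-explosion theorem and the Hardy inequality with remainder of Bogdan, Dyda and Kim, by transferring both to translations of the real line. We also show that the inequality is an equality for every absolutely continuous time weight.
\end{abstract}
\maketitle

\section{Introduction}

Hardy inequalities tell how large a potential an energy form can absorb. They govern the existence of positive solutions of heat equations with singular potentials, as in the theorem of Baras and Goldstein \cite{BG}. Their usual source is a positive superharmonic function; see Ancona \cite{An} for Euclidean domains, Fitzsimmons \cite{Fi} for Dirichlet forms, and \cite{Mi}, \cite{CGL} for later approaches by It\^o's formula and by Green functions. For nonlocal forms the remainder in the inequality was identified in \cite{FLS} and \cite{FS}.

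Bogdan, Dyda and Kim \cite{BDK} found a version of this theory which needs only a symmetric transition density $p$. From a nondecreasing weight $f$ in time and a measure $\mu$ in space they build a function $h$ and a potential $q$, and they prove two general theorems. The first says that $h$ is supermedian for the Schr\"odinger perturbation of $p$ by $q$. The second is a Hardy inequality with weight $q$ and an explicit remainder, which becomes an equality under a growth condition on $f$. The first theorem was recently extended by Jakubowski and Szczypkowski \cite{JS}, who write $h$ as a potential by means of the Stieltjes measure of $f$ and then use Dynkin's formula; see also \cite{BGJP} for the fractional Laplacian.

We derive both theorems from one rule: the positive linear map $U$ which sends $f$ to $h$ turns translations into the semigroup. Each theorem is then the image under $U$ of a fact about the function $f$ alone. Non-explosion comes from $f(a)+\int_a^b f'\le f(b)$, and the Hardy inequality comes from the convergence of difference quotients to $f'$. The rule replaces the iterated integrals in the induction of \cite{BDK}. It also replaces their splitting of the form into two scalar products, each with its own calculation.

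The proofs in \cite{BDK} are already elementary, and the gain here is one of economy, not a new mechanism. The rule occurs there for the single function $f$. The induction, the comparison of the remainder with the approximating forms, and the use of Fatou's lemma and dominated convergence are also taken from \cite{BDK}.

The paper is arranged as follows. Non-explosion is Theorem~\ref{thm:ne} of Section~\ref{sec:ne}, and the Hardy inequality and equality are Theorem~\ref{thm:H} of Section~\ref{sec:H}. Two borderline cases in the wording of the equality in \cite{BDK} are false as printed; Remark~\ref{rem:stat} gives counterexamples, and we say what holds in their place. Section~\ref{sec:eq} is a supplement that goes beyond \cite{BDK}. There we show that the remainder always has a limit, and we remove the growth condition on $f$. This bears on the question, raised in \cite{BDK}, of when equality holds.

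We adopt the convention $0\cdot\infty=0$ and use Tonelli's theorem without mention. We write $\langle g_1,g_2\rangle=\int g_1g_2\,dm$ when the integrand is nonnegative or integrable, $\|\cdot\|$ for the norm of the real space $L^2(m)$, and $B(u)=B(u,u)$ for a bilinear form $B$.

\section{Non-explosion for Schr\"odinger perturbations}\label{sec:ne}

Let $m$ and $\mu$ be $\sigma$-finite measures on a measurable space $(X,\mathcal M)$. Let $p_t(x,y)\in[0,\infty]$ be jointly measurable in $t>0$ and $x,y\in X$, with
\[
p_t(x,y)=p_t(y,x),\qquad \int_X p_s(x,y)p_t(y,z)\,m(dy)=p_{s+t}(x,z).
\]
We write $p_tg(x)=\int p_t(x,y)g(y)\,m(dy)$ and $p_t\mu(x)=\int p_t(x,y)\,\mu(dy)$. For a Borel function $\varphi\ge0$ on $\R$ vanishing on $(-\infty,0]$, put
\[
U\varphi=\int_0^\infty\varphi(s)\,p_s\mu\,ds,\qquad \tau_t\varphi(s)=\varphi(s-t).
\]
Since $p_tp_s\mu=p_{s+t}\mu$, we have the rule
\begin{equation}\label{eq:rule}
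p_tU\varphi=U\tau_t\varphi,\qquad t>0.
\end{equation}

Fix a nondecreasing $f:\R\to[0,\infty)$ vanishing on $(-\infty,0]$, and let $f'\ge0$ be its almost everywhere derivative. Define
\[
h=Uf,\qquad A=\{0<h<\infty\},\qquad q=\frac{Uf'}{h}\ \text{ on }A,\qquad q=0\ \text{ off }A.
\]
Thus $qh\le Uf'$. The Schr\"odinger perturbation of $p$ by $q$ is $\tilde p=\sum_{n\ge0}p^{(n)}$, where $p^{(0)}=p$ and
\[
p^{(n+1)}_t(x,y)=\int_0^t\!\int_X p_r(x,z)\,q(z)\,p^{(n)}_{t-r}(z,y)\,m(dz)\,dr.
\]

\begin{thm}[{\cite[Theorem 1]{BDK}}]\label{thm:ne}
For all $t>0$ we have $\tilde p_th\le h$ on $X$.
\end{thm}

\begin{proof}
Apply $U$ to Lebesgue's inequality $\tau_tf+\int_0^t\tau_rf'\,dr\le f$. By \eqref{eq:rule},
\[
p_th+\int_0^tp_r(qh)\,dr\le h.
\]
The sums $S_n(t)=\sum_{k<n}p^{(k)}_th$ satisfy $S_0=0$ and
\[
S_{n+1}(t)=p_th+\int_0^tp_r\big(qS_n(t-r)\big)\,dr.
\]
So $S_n\le h$ implies $S_{n+1}\le h$, and we let $n\to\infty$.
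\end{proof}

\section{Hardy inequality}\label{sec:H}

From now on we also assume that $p_t1\le1$, so the operators $p_t$ are self-adjoint contractions of $L^2(m)$. The quadratic form of $p$ is
\[
\E(u)=\lim_{t\to0}\E^{(t)}(u)\in[0,\infty],\qquad \E^{(t)}(u)=\frac1t\langle u-p_tu,u\rangle.
\]
The limit is increasing by the spectral theorem, cf. \cite[Lemma 1.3.4]{FOT}. For $u\in L^2(m)$ we let $v=u/h$ on $A$ and $v=0$ off $A$, and we put
\begin{align*}
Q(u)&=\int_Xu^2q\,dm,\\
J_t(u)&=\frac1{2t}\int_X\!\int_Xp_t(x,y)\,[v(x)-v(y)]^2\,h(x)h(y)\,m(dx)\,m(dy).
\end{align*}
Let $L^2_A$ consist of those $u\in L^2(m)$ which vanish off $A$.

\begin{thm}[{\cite[Theorem 2]{BDK}}]\label{thm:H}
For every $u\in L^2_A$,
\begin{equation}\label{eq:H}
\E(u)\ge Q(u)+\limsup_{t\to0}J_t(u).
\end{equation}
Suppose that there are $c,\delta\in(0,\infty)$ such that
\begin{equation}\label{eq:ff}
f-\tau_tf\le c\,t\,f'\quad\text{a.e.},\qquad 0<t<\delta,
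\end{equation}
as is the case for $f(s)=s_+^\beta$ with $\beta>0$. Then for every $u\in L^2_A$,
\begin{equation}\label{eq:Heq}
\E(u)=Q(u)+\lim_{t\to0}J_t(u).
\end{equation}
\end{thm}

\begin{proof}
Define a measure on $(0,\infty)$ by $\omega(ds)=\langle v^2h,p_s\mu\rangle\,ds$, so that $\int\varphi\,d\omega=\langle v^2h,U\varphi\rangle$. Then $\int f\,d\omega=\|u\|^2$ and $\int f'\,d\omega=Q(u)$. We expand the square in $J_t$. By symmetry and \eqref{eq:rule},
\begin{equation}\label{eq:sq}
tJ_t(u)=\langle v^2h,p_th\rangle-\langle p_tu,u\rangle=\int\tau_tf\,d\omega-\langle p_tu,u\rangle,
\end{equation}
where all terms are finite because $\tau_tf\le f$. Hence
\begin{equation}\label{eq:id}
\E^{(t)}(u)=J_t(u)+\int\frac{f-\tau_tf}{t}\,d\omega.
\end{equation}
The integrand is nonnegative and tends to $f'$ almost everywhere, so Fatou's lemma gives \eqref{eq:H}. Under \eqref{eq:ff}, dominated convergence gives \eqref{eq:Heq} if $Q(u)<\infty$. If $Q(u)=\infty$, then both sides of \eqref{eq:Heq} are infinite. Finally, powers satisfy \eqref{eq:ff} because $1-(1-r)_+^\beta\le\max(1,\beta)\,r$ for $r=t/s>0$.
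\end{proof}

\begin{rem}\label{rem:stat}
We compare Theorem~\ref{thm:H} with the statement in the arXiv version of \cite{BDK}.

(i) There \eqref{eq:H} has $\liminf$ in place of $\limsup$. When $Q(u)=\infty$, the equality \eqref{eq:Heq} is understood there, as above, to hold whatever the last term is. Proposition~\ref{prop:lim} shows that the limit exists in this case too.

(ii) There the equality is also asserted for $\beta=0$, that is, for $f=\one_{(0,\infty)}$. This $f$ violates \eqref{eq:ff}, and the equality can fail. Let $X$ be a single point of mass one, $\mu=m$ and $p_t=e^{-t}$. Then $h=1$, $q=0$ and $J_t=0$, but $\E(u)=u^2$. For $\beta=0$ and $\E(u)<\infty$, the identity \eqref{eq:id} shows that \eqref{eq:Heq} holds exactly when $\omega((0,t))=o(t)$ as $t\to0$.

(iii) There the equality is asserted for all $u\in L^2(m)$, although the proof uses $u=vh$. The restriction to $L^2_A$ is void if $0<h<\infty$ almost everywhere. In general it is necessary, as $\mu=0$ shows. The next result gives the missing term.
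\end{rem}

\begin{cor}\label{cor:all}
The operators $p_t$ preserve $L^2_A$, and for every $u\in L^2(m)$,
\[
\E(u)=\E(u\one_A)+\E(u\one_{X\setminus A})\ge Q(u).
\]
In particular, under \eqref{eq:ff} the equality \eqref{eq:Heq} extends to all of $L^2(m)$ if we add $\E(u\one_{X\setminus A})$ to its right-hand side.
\end{cor}

\begin{proof}
We have $p_th\le h$. So $p_t(x,\cdot)$ vanishes a.e. on $\{h=\infty\}$ if $h(x)<\infty$, and a.e. on $\{h>0\}$ if $h(x)=0$. By symmetry, $p_t=0$ a.e. on $A\times(X\setminus A)$. Thus $p_t$ commutes with multiplication by $\one_A$, and we apply Theorem~\ref{thm:H} to $u\one_A$.
\end{proof}

\section{The remainder and the case of equality}\label{sec:eq}

The two results of this section have relatives in the theory of Dirichlet forms. After Doob's transform by $h$, the last term of \eqref{eq:id} is the usual approximation of the killing part of the form, whose convergence on the domain of a regular form is classical \cite[Section 4.5]{FOT}. For $u$ outside the domain, the question is akin to whether a form coincides with its reflected form; see \cite{HKLMS} and \cite{Sch}. Our arguments are direct and use no topology on $X$.

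We recall that $p_t=\int_{[0,\infty]}e^{-\lambda t}\,dP_\lambda$ for a spectral measure $P$, cf. \cite[Section 22.3]{HP}. An atom at $\infty$ is allowed, since strong continuity at $t=0$ is not assumed. With $\sigma_u=\langle Pu,u\rangle$ we have $\E(u)=\int_{[0,\infty]}\lambda\,d\sigma_u$.

\begin{prop}\label{prop:lim}
For $u\in L^2_A$, the limit $J(u)=\lim_{t\to0}J_t(u)$ exists and equals $\sup_{t>0}J_t(u)$. Consequently, $\E(u)\ge Q(u)+J_t(u)$ for every $t>0$.
\end{prop}

\begin{proof}
Fix $s>0$ and an integer $n\ge1$. Let $\kappa=1-p_sh/h$ on $A$ and $\kappa=0$ off $A$, and let $Tg=p_sg+\kappa g$. The operator $T$ is bounded and nonnegative definite, and $Th\le h$. By \eqref{eq:sq}, $\langle u-Tu,u\rangle=sJ_s(u)$.

Multiplying out, we get $T^n=K+\kappa^n$, where $K$ has a symmetric kernel not smaller than $p_{ns}$. We expand the square as in \eqref{eq:sq}, with $K$ in place of $p_t$. The terms with $\kappa^n$ cancel, and we obtain
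\begin{align*}
nsJ_{ns}(u)&\le\langle v^2h,T^nh\rangle-\langle T^nu,u\rangle\le\langle u-T^nu,u\rangle\\
&\le n\langle u-Tu,u\rangle=nsJ_s(u).
\end{align*}
The last inequality follows from the spectral theorem and $1-z^n\le n(1-z)$ for $z\ge0$.

Now fix $t>0$, let $0<s<t$ and put $r=s\lfloor t/s\rfloor\in(t-s,t]$. By \eqref{eq:sq},
\[
J_s(u)\ge J_r(u)\ge\frac1r\Big(\int\tau_tf\,d\omega-\langle p_ru,u\rangle\Big).
\]
The right-hand side tends to $J_t(u)$ as $s\to0$. So $\liminf_{s\to0}J_s(u)\ge J_t(u)$ for every $t>0$.
\end{proof}

\begin{thm}\label{thm:ac}
If $f$ is absolutely continuous on bounded intervals of $\R$, then $\E(u)=Q(u)+J(u)$ for every $u\in L^2_A$.
\end{thm}

\begin{proof}
By \eqref{eq:H} it suffices to prove $\E(u)\le Q(u)+J(u)$ when the right-hand side is finite.

Replace $v$ by $v_n=\operatorname{sgn}(v)\min\{(|v|-1/n)_+,n\}$. This increases neither $Q$ nor $J$, and $v_nh\to u$ in $L^2(m)$. The form $\E=\sup_t\E^{(t)}$ is lower semicontinuous, and $|v_n|\le n\min(1,v^2)$. So we may assume that $|v|\le C$ and $\langle|u|,h\rangle<\infty$.

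For $a>0$ let $\psi=a\int_0^\infty e^{-ar}p_ru\,dr$. By Corollary~\ref{cor:all}, $\psi\in L^2_A$. Symmetry and the semigroup property give
\[
\langle|v\psi|,p_s\mu\rangle\le M(s):=Ca\int_s^\infty\langle|u|,p_r\mu\rangle\,dr.
\]
The function $M$ is nonincreasing, and $\int_0^\infty f'M\,ds=Ca\langle|u|,h\rangle<\infty$. We polarize \eqref{eq:id} and use $f-\tau_tf=\int_0^t\tau_rf'\,dr$ to get
\[
\E^{(t)}(u,\psi)=J_t(u,\psi)+\int_0^\infty f'(s)\,\frac1t\int_s^{s+t}\langle v\psi,p_r\mu\rangle\,dr\,ds.
\]
The inner averages are bounded in absolute value by $M(s)$. By Lebesgue's differentiation theorem on the half-line $\{M<\infty\}$ and dominated convergence, the last term tends to $\langle v\psi,Uf'\rangle=\int u\psi q\,dm$.

The left-hand side tends to
\[
E_a:=\int_{[0,\infty)}\frac{a\lambda}{a+\lambda}\,d\sigma_u<\infty,
\]
and $\E(\psi)=\int_{[0,\infty)}a^2\lambda(a+\lambda)^{-2}\,d\sigma_u\le E_a$. We now use $2u\psi\le u^2+\psi^2$, the inequality $2J_t(u,\psi)\le J_t(u)+J_t(\psi)$, and \eqref{eq:H} for $\psi$:
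\[
2E_a\le Q(u)+J(u)+Q(\psi)+J(\psi)\le Q(u)+J(u)+E_a.
\]
Letting $a\to\infty$, we find that $\int_{[0,\infty)}\lambda\,d\sigma_u\le Q(u)+J(u)$.

It remains to exclude an atom at infinity. By \eqref{eq:id} and dominated convergence,
\[
\sigma_u(\{\infty\})=\lim_{t\to0}t\E^{(t)}(u)=\lim_{t\to0}\Big[tJ_t(u)+\int(f-\tau_tf)\,d\omega\Big]=0.\qedhere
\]
\end{proof}

For example, Theorem~\ref{thm:ac} applies to $f(s)=\min(s_+,1)$, which violates \eqref{eq:ff}.

\begin{rem}
Absolute continuity cannot be weakened. Suppose that $0<\int_0^\infty f(s)e^{-bs}\,ds<\infty$ for some $b>0$. Let $X$ be a single point of mass one, $\mu=m$ and $p_t=e^{-bt}$. Then $J=0$ and $\E(u)=bu^2$, while
\[
bh=\int_{[0,\infty)}e^{-bs}\,df(s),\qquad qh=\int_0^\infty e^{-bs}f'(s)\,ds.
\]
So $\E=Q+J$ forces $df=f'\,ds$. Thus a weight of at most exponential growth gives the Hardy equality for all $p$, $\mu$ and $u\in L^2_A$ if and only if it is locally absolutely continuous on $\R$.
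\end{rem}

\begin{thebibliography}{99}

\bibitem{An} A.~Ancona. On strong barriers and an inequality of Hardy for domains in $\R^n$. \emph{J. London Math. Soc. (2)}, 34:274--290, 1986.

\bibitem{BG} P.~Baras and J.~A. Goldstein. The heat equation with a singular potential. \emph{Trans. Amer. Math. Soc.}, 284:121--139, 1984.

\bibitem{BDK} K.~Bogdan, B.~Dyda, and P.~Kim. Hardy inequalities and non-explosion results for semigroups. \emph{Potential Anal.}, 44:229--247, 2016. arXiv:1412.7717.

\bibitem{BGJP} K.~Bogdan, T.~Grzywny, T.~Jakubowski, and D.~Pilarczyk. Fractional Laplacian with Hardy potential. \emph{Comm. Partial Differential Equations}, 44:20--50, 2019. arXiv:1710.08378.

\bibitem{CGL} J.~Cao, A.~Grigor'yan, and L.~Liu. Hardy's inequality and Green function on metric measure spaces. \emph{J. Funct. Anal.}, 281:109020, 2021.

\bibitem{Fi} P.~J. Fitzsimmons. Hardy's inequality for Dirichlet forms. \emph{J. Math. Anal. Appl.}, 250:548--560, 2000.

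\bibitem{FLS} R.~L. Frank, E.~H. Lieb, and R.~Seiringer. Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators. \emph{J. Amer. Math. Soc.}, 21:925--950, 2008.

\bibitem{FS} R.~L. Frank and R.~Seiringer. Non-linear ground state representations and sharp Hardy inequalities. \emph{J. Funct. Anal.}, 255:3407--3430, 2008.

\bibitem{FOT} M.~Fukushima, Y.~Oshima, and M.~Takeda. \emph{Dirichlet forms and symmetric Markov processes}. De Gruyter, Berlin, second edition, 2011.

\bibitem{HKLMS} S.~Haeseler, M.~Keller, D.~Lenz, J.~Masamune, and M.~Schmidt. Global properties of Dirichlet forms in terms of Green's formula. arXiv:1412.3355.

\bibitem{HP} E.~Hille and R.~S. Phillips. \emph{Functional analysis and semi-groups}. American Mathematical Society, Providence, revised edition, 1957.

\bibitem{JS} T.~Jakubowski and K.~Szczypkowski. Invariant and super-median functions for perturbed heat kernels. arXiv:2610.24860, 2026.

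\bibitem{Mi} Y.~Miura. Superharmonic functions of Schr\"odinger operators and Hardy inequalities. \emph{J. Math. Soc. Japan}, 71:689--708, 2019.

\bibitem{Sch} M.~Schmidt. A note on reflected Dirichlet forms. arXiv:1711.08746.

\end{thebibliography}
\end{document}
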